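# SLE₄ with SU(2) boundary conditions on finitely connected domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hagendorf, Bernard and Bauer found the passage probabilities of a family of SLE₄ processes on an annulus whose inner boundary condition is labelled by an element of SU(2). We extend this family to domains with any number of holes, each with its own label. The partition function is positive on all such domains if and only if the rotation axes of the labels, together with the Dirichlet axis, lie on half a great circle. In that case we construct the trace, identify it as a level line, and obtain it as a scaling limit of the discrete free field. When the holes share an axis, the hitting probability is a ratio of Riemann theta functions. On the annulus, all three passage probabilities are also derived from a dimer model whose boundary weights are local and independent of the mesh.

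## 1 Introduction

Schramm's formula [2] gives the probability that a chordal SLE trace passes on a prescribed side of a point. If the point is replaced by a hole, the answer depends on the boundary condition on the hole, and the trace may also hit it.

For $\kappa=4$, Hagendorf, Bernard and Bauer [1] solved this problem for the boundary conditions of the free field compactified at the self-dual radius. These are labelled by $g\in\mathrm{SU}(2)$. We normalise the label so that $\mathrm{diag}(e^{i\mu},e^{-i\mu})$ is the Dirichlet condition with value $\mu$, in units where the trace separates the values $0$ and $\pi$. (This is the matrix $g_1^{-1}g_2$ of [1].) Write
$$gv=e^{i\alpha}v,\qquad \alpha\in[0,\pi],\qquad v=(v(+),v(-))\in\mathbb C^2,\quad |v|=1,\qquad \omega_\pm=|v(\pm)|^2 .$$
We call $\alpha$ the *angle* and $v$ an *axis* of $g$. On a cylinder of circumference $2\pi$ and height $p$, consider a trace from $0$ to $x$, and put $G_k^\pm=e^{-(x\mp2\alpha-4\pi k)^2/8p}$. The hitting and left-passage probabilities of [1] are
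$$\gamma=\frac{\omega_+\sum_k(G_k^+-G_k^-)}{\sum_k(\omega_+G_k^++\omega_-G_k^-)},\qquad \beta=\frac{\sum_k k\,(G_k^++G_k^-)}{\sum_k(\omega_+G_k^++\omega_-G_k^-)},\tag{1}$$
with sums over $\mathbb Z$. In [1] the process is defined from a two-point function of conformal field theory. Its interpretation as a level line is a working hypothesis, and the existence of a lattice model is left open.

Later work has concentrated on Gaussian boundary conditions. On the annulus, couplings with SLE were established in [4], martingale observables were constructed in [5], and crossing probabilities for many level lines were recently computed in [6]. Level lines with Dirichlet data on finitely connected domains were studied in [7, 8, 9]. Qian and Werner [10] obtained the Neumann field from the Dirichlet field by resampling the signs of level lines, and [11] gives a dimer counterpart. These works do not treat the SU(2) family.

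Here we take $n$ holes with labels $g_1,\dots,g_n$, which need not commute, and put $v_0=(1,0)$. One might expect every choice of labels to give a positive partition function, as it does for $n=1$. This is false. We prove that the partition function is positive on all domains exactly when axes $v_1,\dots,v_n$ can be chosen such that
$$\langle v_i,v_j\rangle\ge0\qquad\text{for all }0\le i,j\le n. \tag{2}$$
Geometrically, the corresponding points of the sphere $\mathbb{CP}^1$ lie on a closed half of a great circle. Throughout the range (2) we construct the SLE₄ variant, prove the level-line hypothesis, and give a lattice model.

Our method is to approximate each boundary condition by many steps of height $\pm\pi$ with random signs. Several ingredients have precedents. The role of the signs comes from [10]. Changes of measure in terms of Dirichlet energies appear in [12, 13, 9], and bounded ratios of partition functions are used on the annulus in [6]. Expansions in link patterns are known on simply connected domains [14]. Products of spin-$\frac12$ vertex operators serve as spin-chain wave functions in [15].

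Section 2 treats level lines of the compactified field and shows that stepped boundary conditions have an exact SU(2) symmetry. Section 3 constructs the two-point function and proves the criterion (2) (Theorem 1). Section 4 defines the SLE₄ variants (Theorem 2) and computes the hitting probability (16) for any number of holes with a common axis (Theorem 3). Section 5 contains the two lattice models (Theorems 4 and 5), and Section 6 concludes. An appendix contains a vertex operator computation.

## 2 Level lines on finitely connected domains

Let $D$ be bounded by disjoint Jordan curves $C_0,\dots,C_n$, oriented with $D$ on their left. The curves $C_1,\dots,C_n$ are the *holes*. By conformal invariance we may take all of them to be circles, and we treat slit domains by uniformising them. Over connected components, energies add and partition functions multiply. Put
$$(f,f')=\frac1{2\pi}\int_D\nabla f\cdot\nabla f',\qquad S(f)=\tfrac12(f,f),$$
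and let $h$ be the zero-boundary free field with action $S$. The field $X$ of [1] corresponds to $X/\sqrt2+\pi/2$ in these units. The self-dual compactification is reduction modulo $2\pi$.

### 2.1 Real boundary values

Let $m$ be bounded and harmonic, with piecewise constant boundary values that equal $0$ and $\pi$ on the two sides of a point $a$. Let $\eta$ be the level line of $h+m$ from $a$, up to the time $\tau$ at which it returns to $\partial D$. We use the following facts; see [3], [16], [7, Lemmas 15 and 16] and [8, Proposition 3.16].

**(L1)** The curve is simple and continuous on $[0,\tau]$. Until it leaves a given neighbourhood of $a$, it is determined by the field near that neighbourhood, by a rule independent of the rest of the domain. Given $\eta$ up to a stopping time $t$, the field is $m_t$ plus a zero-boundary field on $D_t=D\setminus\eta[0,t]$. Here $m_t$ is harmonic, with the values $0$ and $\pi$ continued along the two sides of $\eta$.

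**(L2)** The curve does not end on an open arc on which $m\le0$, or on one on which $m\ge\pi$. If all boundary values are $0$ or $\pi$, it ends at a jump whose direction is opposite to that at $a$.

Given (L1), the statements in (L2) pass from simply to finitely connected domains by local absolute continuity.

### 2.2 Compactified boundary values

A *colouring* is a map $c:\partial D\to\{0,\pi\}$ with finitely many jumps, called *steps*. Let $e_a\pi$ be the jump at the step $a$. The step is *up* if $e_a=1$ and *down* if $e_a=-1$. Let $m$ be the harmonic extension of $c$, and $\mathsf P_c$ the law of the level line of $h+m$ from a given step $a$.

A *height function* is a harmonic map $\varphi:D\to\mathbb R/2\pi\mathbb Z$ with boundary values $c$, whose local branches are bounded, jump by $\sigma_ae_a\pi$ at each step $a$, and have no other jumps. We call $\sigma_a=\pm1$ the *spin* at $a$. A height function may wind around the holes.

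Let $|\varphi|\in[0,\pi]$ be the distance from $\varphi$ to $0$. Near a step $a$, one branch of $\sigma_a\varphi$ differs from $m$ by a smooth function vanishing on the boundary. Moreover $|\varphi|$ has boundary values $c$, and its gradient has the same length as that of $\varphi$. Green's formula therefore gives
$$\Delta(\varphi):=\frac1{4\pi}\int_D\big(|\nabla\varphi|^2-|\nabla m|^2\big)=S(|\varphi|-m)\ge0.\tag{3}$$

Along a simple curve from $a$, continue the branch $\tilde\varphi$ of $\sigma_a\varphi$ that has boundary values $c$ near $a$. By locality this defines the level line of $h+\varphi$ from $a$, as that of $\sigma_ah+\tilde\varphi$. Let $\mathsf P_\varphi$ be its law. Let $\varphi_t$ be the harmonic map on $D_t$ obtained by keeping the data on $\partial D$ and giving $\tilde\varphi$ the values $0$ and $\pi$ on the two sides of $\eta[0,t]$. A curve ending at a step $b$ is *compatible* with $\varphi$ if $\tilde\varphi$ also has boundary values $c$ near $b$.

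**Lemma 1.** *Up to any stopping time $t\le\tau$, the law $\mathsf P_\varphi$ has density $e^{\Delta(\varphi)-\Delta(\varphi_t)}$ with respect to $\mathsf P_c$. The density is read as $0$ if $t=\tau$ and the curve is not compatible.*

*Proof.* We may assume $\sigma_a=1$. Call a relatively open set $V\subset\overline D$ containing $a$ a *tube* if $\overline V$ has a simply connected neighbourhood that meets $\partial D$ only in a short arc around $a$. We also allow a second arc, around a step $b$, provided that $\tilde\varphi$ has boundary values $c$ there.

Let $\chi$ be a smooth cutoff supported in that neighbourhood and equal to $1$ near $\overline V$. Then $f=\chi(\tilde\varphi-m)$ is smooth and vanishes on $\partial D$. Shifting $h$ by $f$ has Cameron–Martin density $e^{(h,f)-S(f)}$.

Suppose first that $t$ is at most the exit time from $V$. Write $f=f_0+f_1$, with $f_0$ the orthogonal projection onto $H_0^1(D_t)$. By (L1), the conditional expectation of the density given the curve is
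$$\exp\big((m_t-m,f)-S(f_1)\big),\qquad (m_t-m,f):=-\frac1{2\pi}\int(m_t-m)\nabla^2f.\tag{4}$$
Put $\psi=\varphi-m$ and $\psi_t=\varphi_t-m_t=\psi-f_1$. With small discs around the steps removed, and up to errors that vanish with their radii,
$$\Delta(\varphi)=S(\psi)+(m,\psi),\qquad\Delta(\varphi_t)=S(\psi_t)+(m_t,\psi_t).$$
Harmonicity gives
$$S(\psi_t)=S(\psi)+S(f_1),\qquad (m,\psi)=(m,\psi-f),\qquad (m_t,\psi_t)=(m_t,\psi-f).$$
Now $\psi-f$ vanishes near the curve and $m_t-m$ vanishes on $\partial D$. Hence $(m_t-m,\psi-f)=-(m_t-m,f)$, and (4) equals $e^{\Delta(\varphi)-\Delta(\varphi_t)}$.

Choose countably many tubes such that every initial segment $\eta[0,t]$, $t<\tau$, lies in one of them. Let $\rho_i$ be the largest exit time from the first $i$ tubes. Splitting according to the tube that attains this maximum proves the formula up to $\rho_i$. By (3), these densities are bounded by $e^{\Delta(\varphi)}$. Thus $\mathsf P_\varphi\ll\mathsf P_c$ for the whole curve, and the density is their limit.

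A compatible curve lies in one of countably many tubes with two arcs, where the formula is already proved. For an incompatible curve, $\varphi_\tau$ jumps by a non-zero multiple of $2\pi$ at a boundary point where $m_\tau$ does not jump. Hence $S(|\varphi_\tau|-m_\tau)=\infty$. Since $\varphi_t\to\varphi_\tau$ and $m_t\to m_\tau$ locally uniformly, (3) and lower semicontinuity give $\Delta(\varphi_t)\to\infty$. ∎

### 2.3 Stepped boundary conditions and their symmetry

Attach a unit vector $v_a\in\mathbb C^2$ to each step, and define
$$W(\varphi)=\prod_{a\text{ up}}v_a(\sigma_a)\prod_{b\text{ down}}\overline{v_b(\sigma_b)},\qquad Z_c(D)=\sum_\varphi W(\varphi)\,e^{-\Delta(\varphi)}.$$
Let $H_j$ be the harmonic measure of $C_j$, and let $\Lambda_{ij}=(H_i,H_j)$ for $1\le i,j\le n$. Height functions with the same spins differ by $2\pi\sum_jk_jH_j$ with $k\in\mathbb Z^n$. The sum converges because $\Lambda$ is positive definite. Our inner products are antilinear in the first argument.

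**Lemma 2.** *For the level line from an up step $a$, with endpoint $b$,*
$$\sum_\varphi W(\varphi)e^{-\Delta(\varphi)}\,\mathsf P_\varphi(d\eta)=\langle v_b,v_a\rangle\,Z_c(D\setminus\eta)\,\mathsf P_c(d\eta).\tag{5}$$
*If $\Gamma$ consists of the level lines of $h+m$ from all up steps, drawn one after another, then*
$$Z_c(D)=\mathsf E\Big[Z_c(D\setminus\Gamma)\prod_{(a\to b)\in\Gamma}\langle v_b,v_a\rangle\Big].\tag{6}$$

*Proof.* Fix $\eta$. Compatibility forces $\sigma_a=\sigma_b$.

Conversely, fix a sign $\sigma$ and a height function $\varphi'$ on $D\setminus\eta$. The lifts of $\eta$ cut the universal cover of $D$ into simply connected pieces, arranged in a tree. We can therefore choose branches of $\varphi'$ on the pieces that increase by $\sigma\pi$ from the $0$-side to the $\pi$-side of each lift. This choice is unique up to a common multiple of $2\pi$. Its values along the lifts of $\partial D$ determine the unique compatible $\varphi$ with $\sigma_a=\sigma_b=\sigma$ and $\varphi_\tau=\varphi'$.

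Lemma 1 and summation over $\sigma$ now give (5). Iteration gives (6). ∎

The domain $D\setminus\Gamma$ has no steps, so $Z_c(D\setminus\Gamma)$ is positive and does not involve the vectors. Thus (5) and (6) are unchanged when one unitary matrix is applied to all the vectors. Also $|Z_c|\le Z_c^+$, where $Z_c^+$ denotes the value when all vectors equal $(1,0)$.

We shall need the bound
$$Z_c^+(D_t)\le C(D),\tag{7}$$
uniformly in $c$ and in slits that start on $C_0$ and avoid the holes. To prove it, write $Z_c^+(D_t)=\sum_{k\in\mathbb Z^n}e^{-q(k)}$. By (3), the quadratic polynomial $q$ is non-negative on $\mathbb Z^n$. By Dirichlet's principle, its Hessian satisfies $4\pi^2\Lambda(D_t)\ge4\pi^2\Lambda(D)\ge\lambda>0$. Let $k'$ minimise $q$ in the class of $k$ modulo $2$. Evaluating $q$ at the midpoint of $k$ and $k'$ gives
$$2q(k)\ge q(k)+q(k')\ge\lambda|k-k'|^2/4.$$
Summing over the $2^n$ classes proves (7).

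## 3 Boundary correlation functions

From now on $C_0$ has exactly two steps: an up step $x_0$ and a down step $x_\infty$. The hole $C_j$ carries $g_j\in\mathrm{SU}(2)$, with angle $\alpha_j$ and axis $v_j$. To define the two-point function, we expand each boundary state in Dirichlet states, for which the functional integral is Gaussian.

### 3.1 SU(2) boundary states

The chiral state space is a sum of bosonic Fock spaces with vacua $|l\rangle$, $l\in\frac12\mathbb Z$, and oscillators $[A_k,A_{k'}^*]=\delta_{kk'}$, $k,k'\ge1$. Let $P$ be multiplication by $l$, let $T$ raise $l$ by $\frac12$, and let $L_0=P^2+\sum_kkA_k^*A_k$. The current zero modes, recalled in the appendix, generate a unitary representation $U$ of SU(2). It commutes with $L_0$, and $U(\mathrm{diag}(e^{i\mu},e^{-i\mu}))=e^{2i\mu P}$ [17]. Viewed as an operator between the two chiral halves, the boundary state labelled by $g$ is $U(g)$, up to a fixed constant [18].

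Let $\mathcal U$ be the space of boundary data
$$u(\theta)=w(\theta-\pi)+u_0+\sum_{k\ge1}\big(u_ke^{ik\theta}+\bar u_ke^{-ik\theta}\big),\qquad w\in\mathbb Z,\quad u_0\in\mathbb R/2\pi\mathbb Z,$$
such that $\sum_ke^{-\varepsilon k}|u_k|^2<\infty$ for all $\varepsilon>0$. We give it the topology defined by these sums. The Dirichlet state with value $u$, with its self-energy $\sum_kk|u_k|^2$ removed, is
$$\mathcal D(u)=i^{w^2}\,T^{2w}e^{i(2P+w)u_0}\exp\Big(i\sum_k\sqrt{2k}\,u_kA_k^*\Big)\exp\Big(i\sum_k\sqrt{2k}\,\bar u_kA_k\Big).$$
Identities between such operators are understood as identities of matrix elements between the vectors $|l,\zeta\rangle=\exp(\sum_k\zeta_kA_k^*)|l\rangle$, with $\zeta$ finitely supported.

Take a colouring $c$ of the circle with steps $\theta_a$, and attach the same vector $v$ to every step. A choice of spins gives a step function $u_\sigma\in\mathcal U$ with jumps $s_a\pi$, where $s_a=\sigma_ae_a$. Define
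$$\nu_{c,v}=\sum_\sigma W(\sigma)\prod_{a<b}|e^{i\theta_a}-e^{i\theta_b}|^{(s_as_b-e_ae_b)/2}\,\delta_{u_\sigma}.$$
The phase of $W$ is $e^{iw(\arg v(+)-\arg v(-))}$, so it is constant on each *sector* of fixed $w$. If $R\in\mathrm{SU}(2)$ has first column $v$, the appendix shows that
$$\int\mathcal D(u)\,\nu_{c,v}(du)=U(R)\,\mathcal D(c)\,U(R)^{-1}.\tag{8}$$

**Lemma 3.** *Let $g$ have angle $\alpha$ and axis $v$, and let $c_N\to\alpha$ weak-$*$ in $L^\infty$. On each sector, $\nu_N=\nu_{c_N,v}$ converges weakly to a measure $\nu_g$ that depends only on $g$ and satisfies*
$$\int\mathcal D(u)\,\nu_g(du)=U(g).$$
*This measure is positive if $v$ has non-negative entries. Moreover, let $0<r<1$ and $q_k\ge0$, and suppose that $\rho_k=q_k(1+r^{-2k})/2<1$ for all $k$. Then, for $\nu=\nu_N$ and for $\nu=\nu_g$,*
$$\int_{\text{sector }w}e^{\sum_kq_kk|u_k|^2}\,d|\nu|\le K_r\,r^{-w^2/2}\prod_k(1-\rho_k)^{-1},\tag{9}$$
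*where $K_r$ depends only on $r$.*

*Proof.* For $f\in\ell^2$, put $A^*(f)=\sum_kf_kA_k^*$. The inequality $\binom{i+j}{j}r^{2i}\le(1-r^2)^{-j-1}$ gives
$$\|A^*(f)^jr^{L_0}\|\le|f|^j\sqrt{j!}\,(1-r^2)^{-(j+1)/2}.$$
Thus $e^{A^*(f)}r^{L_0}$ is bounded and norm-continuous in $f$. Apply this with $f_k=i\sqrt{2k}\,r^kc_k$, where the Fourier coefficients of a colouring satisfy $|c_k|\le\pi$. We obtain
$$\|r^{L_0}\mathcal D(c_N)r^{L_0}\|\le K_r,\qquad r^{L_0}\mathcal D(c_N)r^{L_0}\longrightarrow r^{L_0}e^{2i\alpha P}r^{L_0}.$$
Since $U(R)$ is unitary and commutes with $L_0$, the right side of (8) converges to $U(g)$.

On the left side of (8) we have
$$\langle l',i\zeta|\mathcal D(u)|l,-i\zeta\rangle=\mathbf 1_{w=l'-l}\;e^{-|\zeta|^2}i^{w^2}e^{i(l+l')u_0}\exp\Big(2\,\mathrm{Re}\sum_k\sqrt{2k}\,u_k\bar\zeta_k\Big).$$
So (8) gives the Fourier–Laplace transform of $\nu_N$ on each sector. Taking $l'=-l=w/2$ yields
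$$\int_{\text{sector }w}\exp\Big(2\,\mathrm{Re}\sum_k\sqrt{2k}\,u_k\bar\zeta_k\Big)d|\nu_N|\le K_r\,r^{-w^2/2}\exp\Big(\sum_k(1+r^{-2k})|\zeta_k|^2\Big).$$
Average this over independent complex Gaussians with $\mathsf E|\zeta_k|^2=q_k/2$, first for finitely many $k$. Monotone convergence gives (9) for $\nu_N$.

The choice $q_k=\frac12e^{-\varepsilon k}$, with $r$ close to $1$, gives tightness in $\mathcal U$ on each sector. The transforms converge, which identifies the limit. The bound (9) passes to it by lower semicontinuity. ∎

### 3.2 The two-point function

Near the holes choose disjoint collars with conformal coordinates $\theta+iy$, $0<y<2\ell$, the hole being $y=0$. For $\mu\in\mathbb R^n$, let $m_\mu$ be the harmonic function with values $c$ on $C_0$ and $\mu_j$ on $C_j$.

Consider harmonic maps $\varphi:D\to\mathbb R/2\pi\mathbb Z$ that behave like height functions on $C_0$, with spins $\sigma$ at $x_0$ and $\sigma'$ at $x_\infty$, and have data $u_j$ on $C_j$. For smooth data put
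$$Q(\varphi)=\frac1{4\pi}\int_D\big(|\nabla\varphi|^2-|\nabla m_\alpha|^2\big)-\sum_j\sum_{k\ge1}k|u_{j,k}|^2.$$
Lift $u_{j,0}$ to $\mathbb R$ by continuing $\varphi$ from the $0$-arc of $C_0$ along a fixed path. The harmonic extension of $e^{ik\theta}$ differs from a cutoff of $e^{ik\theta-|k|y}$ by a function in $H^1_0(D)$ of exponentially small energy. Hence $Q$ is a quadratic polynomial in the data, with coefficients that decay exponentially in the frequencies. It extends continuously to data in $\mathcal U$.

Define the $2\times2$ matrix $\mathbf Z$ and the partition function $Z$ by
$$\mathbf Z_{\sigma'\sigma}(D;g)=\int\prod_j\nu_{g_j}(du_j)\sum_\varphi e^{-Q(\varphi)},\qquad Z(D;g)=\langle v_0,\mathbf Z(D;g)\,v_0\rangle.\tag{10}$$
The sum is over maps with the given data and spins. It is indexed by $\mathbb Z^n$ if the total winding vanishes, and is empty otherwise. Thus $Z$ is the amplitude $\mathcal A\langle\psi_-(x_\infty)\psi_+(x_0)\rangle$ of [1], now on $D$, divided by its uncompactified counterpart with Dirichlet values $\alpha_j$. The same definition gives a number $Z$ when $C_0$ has constant colour.

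Let $c_N$ be colourings that converge weak-$*$ to $\alpha_j$ on each hole. For example, divide $C_j$ into $N$ equal arcs and give a fraction $\alpha_j/\pi+o(1)$ of each arc the colour $\pi$. Attach $v_j$ to all steps on $C_j$.

**Lemma 4.** *The integral (10) converges absolutely. If $v$ is attached to $x_0$ and $v'$ to $x_\infty$, then*
$$Z_{c_N}(D)\longrightarrow\langle v',\mathbf Z(D;g)\,v\rangle .$$
*The analogous statement holds when $C_0$ has constant colour. In particular, $\mathbf Z$ is conformally invariant and independent of the collars, and for unitary $R$,*
$$\mathbf Z(D;RgR^{-1})=R\,\mathbf Z(D;g)\,R^{-1}.\tag{11}$$

*Proof.* Let $u_0'$ be the mean of $\varphi$ on $y=\ell$ in a collar. Minimising mode by mode shows that the energy in $0<y<\ell$ is at least
$$\frac{\ell w^2}{2}+\frac{(u_0-u_0')^2}{2\ell}+\sum_kk\tanh(k\ell)|u_k|^2.$$
By the Poincaré and trace inequalities, the energy outside these collars and away from $x_0,x_\infty$ is at least a constant times $\sum_j(u'_{j,0})^2$. Near $x_0$ and $x_\infty$, the increment of $\varphi$ along each small semicircle is $\pm\pi$, so the renormalised energy there is bounded below. Hence, for some $\delta>0$,
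$$Q(\varphi)\ge\delta\sum_j(w_j^2+u_{j,0}^2)-\sum_j\sum_{k\ge1}(1-\tanh k\ell)\,k|u_{j,k}|^2-C.\tag{12}$$

Apply (9) with $q_k=(1+\varepsilon)(1-\tanh k\ell)$, where $\varepsilon$ is small and $r$ is close to $1$. It shows that the continuous function $\sum_\varphi e^{-Q(\varphi)}$ is uniformly integrable on each sector. It also shows that the sum over sectors converges uniformly in $N$. By Lemma 3, the integrals (10) formed with the measures $\nu_{c_N,v_j}$ converge to those formed with the $\nu_{g_j}$.

A step function has $u_k=(2ik)^{-1}\sum_as_ae^{-ik\theta_a}$. Therefore
$$\sum_kk\big(|u_k|^2-|c_k|^2\big)=-\frac12\sum_{a<b}(s_as_b-e_ae_b)\log|e^{i\theta_a}-e^{i\theta_b}|.$$
It follows that the approximating integral, paired with $v$ and $v'$, equals $e^{-Q(m^N)}Z_{c_N}(D)$, where $m^N$ is the harmonic extension of $c_N$. Finally $Q(m^N)\to Q(m_\alpha)=0$. The invariance statements follow from those of $Z_{c_N}$. ∎

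### 3.3 Holes with a common axis

The renormalised energy of $m_\mu$ is $\frac12(\mu-\mu^*)\cdot\Lambda(\mu-\mu^*)$ plus a constant. Here $\mu^*$ is the vector for which $m_{\mu^*}$ has zero flux through every hole. Define
$$\Theta(\mu)=\sum_{k\in\mathbb Z^n}\exp\Big(-\tfrac12(\mu+2\pi k-\mu^*)\cdot\Lambda(\mu+2\pi k-\mu^*)\Big).$$
If all axes are $(1,0)$, then $\nu_{g_j}$ is the point mass at the constant $\alpha_j$. In that case $\mathbf Z$ is diagonal, with entries proportional to $\Theta(\alpha)$ and $\Theta(-\alpha)$. For a common axis $v$, with projector $\Pi=vv^*$, (11) gives
$$\mathbf Z=e^{\frac12(\alpha-\mu^*)\cdot\Lambda(\alpha-\mu^*)}\big[\Theta(\alpha)\,\Pi+\Theta(-\alpha)(1-\Pi)\big].\tag{13}$$
On the cylinder, $\Lambda=1/p$ and $\mu^*=x/2$. Thus $Z=\sum_k(\omega_+G_k^++\omega_-G_k^-)/G_0^+$, which agrees with the two-point function of [1].

### 3.4 Positivity

**Theorem 1.** *For $g_1,\dots,g_n\in\mathrm{SU}(2)$, the following are equivalent.*

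1. *$Z(D;g)>0$ for every marked domain with $n$ holes.*
2. *$Z(D;g)\ge0$ for every such domain.*
3. *The axes can be chosen to satisfy (2).*

*Proof.* Assume (2). The Gram matrix of $v_0,\dots,v_n$ is real, so a unitary matrix takes these vectors into $\mathbb R^2$. Their mutual angles are at most $\pi/2$, so a further rotation takes them into the closed first quadrant. We call this a *positive frame*.

In a positive frame all the $\nu_{g_j}$ are positive. Each gives mass $\langle0|U(g_j)|0\rangle=1$ to the sector $w=0$. Hence $\mathbf Z$ has non-negative entries and a positive diagonal. By (11), $Z>0$.

It remains to show that the second statement implies the third.

*A chain of holes.* Take $n$ marked annuli $D^{(j)}$. Realise each as the strip $\mathbb R\times(0,\pi)$ minus a compact set $K_j$, with $x_0=-\infty$ and $x_\infty=+\infty$. Let $D^L$ be the strip minus the sets $K_j+jL$. For this step, renormalise energies by subtracting $1$ instead of $|\nabla m_\alpha|^2$. This multiplies each $\mathbf Z$ by a positive scalar. We claim that
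$$\mathbf Z(D^L;g)\longrightarrow\mathbf Z(D^{(n)};g_n)\cdots\mathbf Z(D^{(1)};g_1)\qquad(L\to\infty).\tag{14}$$

Between two holes, the increment of $\varphi$ across the strip is some $(2k+1)\pi$, determined by the windings and the spin at $x_0$. It costs renormalised energy at least $k(k+1)\ge0$ per unit length. Applying the proof of (12) in a fixed box around each hole shows that (12) holds uniformly in $L$. It also shows that $Q\to\infty$ unless all these increments are $\pm\pi$.

The remaining maps correspond bijectively to tuples $(\varphi_1,\dots,\varphi_n)$ on the $D^{(j)}$ with the same lifted data and with matching spins at consecutive ends. Each $\varphi_j$ approaches a linear function exponentially fast at both ends. Gluing them with cutoffs produces a map with exponentially small Laplacian, so $Q(\varphi)\to\sum_jQ(\varphi_j)$. Dominated convergence, justified by (9), proves (14).

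*Extracting the condition.* If $g_j=\pm1$, the matrix (13) for $D^{(j)}$ is a positive scalar, and we choose $v_j=v_0$. Otherwise it is a positive multiple of $1+t_j\Pi_j$, where $1+t_j=\Theta(\alpha_j)/\Theta(-\alpha_j)$. At $x=2\alpha_j$, this ratio tends to $1$ as $p\to\infty$ and to $\infty$ as $p\to0$. So every $t_j>0$ occurs.

The holes may be placed in any order. Letting each $t_j$ tend to $0$ or $\infty$, we deduce from (14) that
$$\langle v_0,\Pi_{j_1}\cdots\Pi_{j_k}v_0\rangle\ge0$$
for all distinct indices $j_1,\dots,j_k$ whose labels are not $\pm1$.

Normalise the axes that are not orthogonal to $v_0$ by $v_j(+)>0$. Products of two projectors show that their mutual inner products are non-negative. If no axis is orthogonal to $v_0$, this is (2).

Otherwise, let $v_l\perp v_0$. The products $\Pi_i\Pi_l\Pi_j$ show that $\overline{v_i(-)}\,v_j(-)\ge0$ for the axes already normalised. Their non-zero second components therefore have a common phase $e^{i\vartheta}$. Choosing $v_l=(0,e^{i\vartheta})$ for every axis orthogonal to $v_0$ gives (2). ∎

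For $n\ge2$, condition (2) fails for almost every choice of labels. As an example, two Neumann holes have axes $(1,e^{i\vartheta_j})/\sqrt2$. They satisfy (2) exactly when $\vartheta_1-\vartheta_2\in\pi\mathbb Z$.

## 4 SLE₄ variants

### 4.1 Definition

Assume (2), and attach $v_0$ to both $x_0$ and $x_\infty$. Let $\mathsf P_N$ be the measure (5) for the colouring $c_N$ and $a=x_0$, divided by $Z_{c_N}(D)$. It is a probability measure, as one sees in a positive frame. Let $\mathsf P_\alpha$ be the law of the level line of $h+m_\alpha$ from $x_0$.

All curves are stopped on reaching $x_\infty$ or a hole. Let $\tau_\varepsilon$ be the first time at which the curve is within distance $\varepsilon$ of a hole, or $\tau$ if there is no such time. On a slit domain, the tip takes the place of $x_0$.

**Theorem 2.** *There is a unique probability law $\mathsf P_g$ such that, for each small $\varepsilon>0$, the curve stopped at $\tau_\varepsilon$ satisfies*
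$$\frac{d\mathsf P_g}{d\mathsf P_\alpha}=\frac{Z(D_{\tau_\varepsilon};g)}{Z(D;g)}.\tag{15}$$
*It has the following properties.*

1. *It has bounded density with respect to $\mathsf P_\alpha$. In particular, the trace is simple and continuous up to and including its endpoint.*
2. *For the curves stopped at $\tau_\varepsilon$, $\mathsf P_N\to\mathsf P_g$ in total variation.*
3. *In a positive frame, sample $\varphi$ independently of $h$ from the probability law proportional to $v_0(\sigma)v_0(\sigma')e^{-Q(\varphi)}\prod_j\nu_{g_j}(du_j)$. Then $\mathsf P_g$ is the law of the level line of $h+\varphi$ from $x_0$.*

*Proof.* For $t<\tau$, the map $\varphi\mapsto\varphi_t$ is a bijection of height functions that preserves spins. By Lemmas 1 and 2, the stopped law $\mathsf P_N$ therefore has density $Z_{c_N}(D_{\tau_\varepsilon})/Z_{c_N}(D)$ with respect to $\mathsf P_{c_N}$. These densities converge pointwise to (15) by Lemma 4. By (7) and Theorem 1, they are bounded uniformly in $N$ and $\varepsilon$.

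Let $\chi$ vanish near the holes and equal $1$ at distance at least $\varepsilon/2$ from them. Then $\chi(m^N-m_\alpha)\to0$ in $H_0^1(D)$. By Cameron–Martin and locality, $\mathsf P_{c_N}\to\mathsf P_\alpha$ in total variation up to $\tau_\varepsilon$.

Hence the stopped laws $\mathsf P_N$ converge in total variation to the laws (15). These are therefore consistent probability laws. Their densities form a bounded martingale as $\varepsilon\downarrow0$, and its limit defines $\mathsf P_g$. This proves existence, uniqueness and the first two properties.

For the third, sample a height function $\varphi^N$ with weights $We^{-\Delta}$. The proof of Lemma 4, with a bounded continuous test function inserted, shows that $\varphi^N\to\varphi$ in law. Couple them so that they converge almost surely. Eventually their windings and outer spins agree. The difference $\varphi^N-\varphi$ is then real-valued, vanishes on $C_0$, and tends to zero with its derivatives away from the holes. The same Cameron–Martin argument shows that the level line of $h+\varphi$ exists up to $\tau_\varepsilon$, and that its law is the limit of $\mathsf P_N$. ∎

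By (15), the laws $\mathsf P_g$ inherit conformal invariance and the domain Markov property from $\mathsf P_\alpha$.

On the cylinder, the relative Loewner coordinate under $\mathsf P_\alpha$ is a Brownian bridge from $x$ to $2\alpha$ [1, 4]. This is the Doob transform of Brownian motion by $G_0^+$. The weight (15) replaces $G_0^+$ by $\sum_k(\omega_+G_k^++\omega_-G_k^-)$. So $\mathsf P_g$ is exactly the process of [1], and the third property proves the hypothesis made there.

### 4.2 Passage probabilities

Let $\gamma$ be the $\mathsf P_g$-probability of hitting a hole. For $J\subset\{1,\dots,n\}$, let $\beta_J$ be the probability that the trace reaches $x_\infty$ with exactly the holes in $J$ on its $\pi$-side.

**Theorem 3.** *Under (2), the $\mathsf P_N$-probabilities of these events converge to $\gamma$ and $\beta_J$. If the holes have a common axis $v$, with arbitrary angles $\alpha_1,\dots,\alpha_n$, then (2) holds automatically and*
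$$\boxed{\;\gamma=\frac{\omega_+\big(\Theta(\alpha)-\Theta(-\alpha)\big)}{\omega_+\Theta(\alpha)+\omega_-\Theta(-\alpha)}\;}\tag{16}$$
*In that case, the law of the trace conditioned not to hit a hole does not depend on $v$.*

*Proof.* Let a superscript $-$ refer to the choice of axis $(0,1)$ on every hole, with $v_0=(1,0)$. By (5), $\mathsf P_N^-$ is carried by curves that end at $x_\infty$. For such a curve, all remaining steps lie on the holes. Hence (5) and (6) give
$$\mathbf 1_{\{\eta(\tau)=x_\infty\}}\,\mathsf P_N\le\frac{Z^-_{c_N}(D)}{Z_{c_N}(D)}\,\mathsf P_N^-,\tag{17}$$
with equality if the holes have a common axis. The ratio converges by Lemma 4.

By Theorem 2, the limit of $\mathsf P_N^-$ is a mixture of level lines with Dirichlet values $-\alpha_j+2\pi k_j$. None of these values lies in $(0,\pi)$, so by (L2) the limit avoids the holes. Therefore
$$\lim_{\varepsilon\to0}\limsup_{N\to\infty}\mathsf P_N[\eta(\tau)=x_\infty,\ \tau_\varepsilon<\tau]=0.$$
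Together with convergence in total variation up to $\tau_\varepsilon$, this proves convergence of each $\beta_J$. It also gives convergence of $\gamma=1-\sum_J\beta_J$.

For a common axis, pass to the limit in the equality (17). This identifies the conditioned law, and (13) gives $1-\gamma=\Theta(-\alpha)/(\omega_+\Theta(\alpha)+\omega_-\Theta(-\alpha))$. ∎

For $n=1$, (16) is the first formula in (1).

## 5 Lattice models

### 5.1 The discrete free field

Let $D$ be bounded by disjoint simple closed paths of the triangular lattice, in the plane or on a flat cylinder. Refine the lattice dyadically to mesh $\delta$. Place $x_0$, $x_\infty$ and the other steps of $c_N$ at points that are never lattice vertices. Assume (2), and use a positive frame.

A configuration is a continuous map $\Phi:\overline D\to\mathbb R/2\pi\mathbb Z$ that is affine on each triangle and equals $c_N$ at boundary vertices. Its increment is $\pm\pi$ along each boundary edge containing a step, and zero along the other boundary edges. Its weight with respect to Lebesgue measure is
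$$W(\Phi)\,e^{-S(\Phi)}.$$
This is the nearest-neighbour Gaussian weight, times one non-negative factor for each step edge. The *interface* is the component of $\{\cos\Phi=0\}$ that starts on the edge containing $x_0$.

**Theorem 4.** *As $\delta\to0$ with $N$ fixed, the interface converges in law to $\mathsf P_N$, for the uniform distance modulo reparametrisation. Consequently, as $\delta\to0$ and then $N\to\infty$, it converges to $\mathsf P_g$ in the sense of Theorem 2, and its passage probabilities converge to $\beta_J$ and $\gamma$.*

*Proof.* The connected components of the configuration space are indexed by the height functions $\varphi$. On each component, $\Phi$ is a zero-boundary discrete free field plus a discrete harmonic map $\varphi^\delta$. The mass of the component is proportional to $W(\varphi)e^{-S(\varphi^\delta)}$.

We use the standard convergence of discrete harmonic functions and Green's functions, with their derivatives [19]. It holds up to straight pieces of the boundary by reflection. By Caccioppoli's identity, $\varphi^\delta$ and the discrete extension $m^\delta$ of $c_N$ also converge in $H^1$ away from the steps.

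*The weights.* Write
$$S(\varphi^\delta)-S(m^\delta)=\tfrac12(\varphi^\delta-m^\delta,\ \varphi^\delta+m^\delta).$$
Near a step of spin $+$, the first factor has a branch with zero boundary values. Near a step of spin $-$, the second factor does. Cut this branch off near the step. The pairing is unchanged, since the other factor is discrete harmonic there.

The pairing now involves only a region away from the steps, so it converges. The same manipulation in the continuum identifies the limit as $\Delta(\varphi)$. For fixed spins these quantities are quadratic polynomials on $\mathbb Z^n$, whose coefficients converge and whose limiting Hessian is positive definite. Hence the mixing weights converge in $\ell^1$.

*The curve, for fixed $\varphi$.* We use [3, Theorem 1.1]. On a lattice Jordan domain $O$ with values $0$ and $\pi$ on complementary arcs, realise the discrete fields as projections of a continuum field. The theorem says that their interfaces converge in probability to its level line. In particular, let $h_O^\delta$ be the zero-boundary part of the discrete field, and let $f^\delta$ be lattice functions with $f^\delta\to f$ in $H_0^1(O)$. Then the interface and $(h_O^\delta,f^\delta)$ converge jointly in law. The Cameron–Martin densities are bounded in $L^2$. So the interface of the field shifted by $f^\delta$ converges to the level line of the field shifted by $f$.

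Take a tube $V$ with two arcs, as in Lemma 1. Let $O\subset D$ be a lattice Jordan domain around $V$, and let $\chi$ be a corresponding cutoff. By the Markov property, the relevant branch of $\pm\Phi$ on $O$ is the field just described plus an independent Gaussian discrete harmonic function $F^\delta$. This function vanishes on the two arcs.

The mean and covariance of $F^\delta$ converge with their derivatives on the support of $\chi$. Hence the interpolation of $\chi F^\delta$ converges in law in $H_0^1(O)$. Conditioning on it and using the preceding paragraph, we obtain convergence of $\mathsf E[B(\text{interface})]$ for every bounded continuous $B$ supported on curves that stay in $V$.

By Lemma 1, countably many of these open sets of curves carry all the mass of $\mathsf P_\varphi$. A partition of unity and Fatou's lemma give
$$\liminf_{\delta\to0}\mathsf E[B(\text{interface})]\ge\mathsf E_\varphi[B(\eta)]$$
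for all continuous $B$ with $0\le B\le1$. Applying this also to $1-B$ proves weak convergence.

For fixed $N$, the passage events are locally constant at almost every limiting curve. The last assertion therefore follows from Theorems 2 and 3. ∎

### 5.2 Two layers of dimers on a cylinder

In Theorem 4 the steps are far apart on the lattice scale. We now obtain (1) from boundary weights that are fixed and have the period of the lattice. The construction uses the symmetry between two dimer layers, as do [20, 11].

**Definition.** Fix $0<\alpha<\pi$ and $v=(\sqrt{\omega_+},\sqrt{\omega_-})$. Choose $0<\vartheta<(\pi-\alpha)/2$, and put
$$\varrho=\frac1{2\cos\vartheta},\qquad t=\frac{\sin\alpha}{\sin(\alpha+2\vartheta)}.$$
The *sites* are the pairs $(i,y)$ with $i\in\mathbb Z/2L\mathbb Z$, $1\le y\le2M$ and $i+y$ odd. Each site is an edge of weight $1$, with a white vertex on the left and a black vertex on the right. The black vertex of $(i,y)$ is joined to the white vertices of $(i+1,y\pm1)$ by *slanted* edges of weight $\varrho$. This is a honeycomb cylinder.

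For each odd $i$, attach a pair of half-edges leading to the upper boundary. One starts at the black vertex of $(i-1,2M-1)$, the other at the white vertex of $(i,2M)$. Attach half-edges leading to the lower boundary at the white vertex of $(0,1)$ and at the black vertex of $(2\ell,1)$.

A configuration consists of two dimer covers, the layers $+$ and $-$, which may use half-edges. Its weight is the product of the edge weights, subject to the following boundary rules.

- Both lower half-edges are used by layer $+$ and not by layer $-$.
- Each upper pair is either unused, or each of its half-edges is used by exactly one layer. If these layers are $\sigma$ and $\sigma'$, the pair has weight $t\varrho\,v(\sigma)v(\sigma')$.
- The difference $k_+-k_-$ is even, where $k_\pm$ counts the slanted dimers of layer $\pm$ between columns $-1$ and $0$.

As we shall see, the last rule fixes the height on the upper boundary modulo $2\pi$. The edges used by exactly one layer form loops and paths. The interface is the path from $(0,1)$. Left passage means that it ends at $(2\ell,1)$ and leaves the upper boundary on the same side as the lower arc $(0,2\ell)$.

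**Theorem 5.** *Let $L,M\to\infty$ with $2\pi M/(L\tan\vartheta)\to p\in(0,\infty)$ and $2\pi\ell/L\to x\in(0,2\pi)$. Then the probability that the interface ends on the upper boundary, and the probability of left passage, converge to $\gamma$ and $\beta$ in (1).*

*Proof.* *An exact identity.* Define a height on the faces, equal to $0$ along the lower arc $(2\ell,2L)$. When an edge is crossed with its white end on the left, or its black end on the right, the height increases by $\pi$ for a dimer of layer $+$ and decreases by $\pi$ for a dimer of layer $-$. The height is then $\pi$ along the other lower arc.

Along the upper boundary, the height between columns $-1$ and $0$ is $-\pi(k_+-k_-)$. Hence it lies in $2\pi\mathbb Z$ outside the pairs. On entering a pair through a half-edge of layer $\sigma$, it changes by $\sigma\pi$.

Each path separates the same two heights along its whole length. A path with both ends on the upper boundary therefore has the same layer at both ends. Exchanging the layers along it and summing gives the factor $\omega_++\omega_-=1$. A path from the lower to the upper boundary separates $0$ from $\pi$, so it ends in layer $+$. There are either two such paths or none.

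The total weight is consequently $\mathcal N_0+\mathcal N_\pi+\omega_+\mathcal H$. The three terms correspond to right passage, left passage and hitting, and $\mathcal N_0,\mathcal N_\pi,\mathcal H$ do not depend on $v$.

For $v=(1,0)$ or $v=(0,1)$, the upper height outside the pairs is a constant $2\pi k$. Let $Z_k^+$ and $Z_k^-$ be the corresponding weights. Hitting is impossible for $v=(0,1)$, and forces $k=0$ for $v=(1,0)$.

If the interface does not hit, exchange the layers on the side containing the upper boundary. This is a weight-preserving bijection between the two choices of $v$. It sends $k$ to $-k$ for right passage, and to $1-k$ for left passage. Therefore
$$\mathcal N_0+\mathcal N_\pi=\sum_kZ_k^-,\qquad\mathcal H=\sum_k(Z_k^+-Z_k^-),\qquad\mathcal N_\pi=\sum_kk\,(Z_k^++Z_k^-).\tag{18}$$
It remains to show that $Z_k^\pm$ is asymptotically proportional to $G_k^\pm$.

*One layer.* For these two choices of $v$, only one layer uses the upper pairs. In that layer the edges entering the top row have effective weight $(1+t)\varrho$.

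A dimer cover is a family of disjoint paths along slanted edges. The transfer matrix for one path over two columns acts on $y=1,3,\dots,2M-1$. It is tridiagonal, with off-diagonal entries $\varrho^2$ and diagonal $\varrho^2(1,2,\dots,2,2+s)$, where $s=t$ or $s=0$. Let $\lambda_1>\dots>\lambda_M>0$ be its eigenvalues, and $\phi_j$ its normalised eigenvectors.

By the determinant formula for disjoint paths, $k$ paths are transferred by the $k$-th exterior power. The lower half-edges create and remove the lowest path, which introduces no sign. The generating functions in $k$, without and with these half-edges, are thus
$$F_s(z)=\prod_j(1+z\lambda_j^L),\qquad F_s(z)\sum_j\frac{\phi_j(1)^2\lambda_j^\ell}{1+z\lambda_j^L}.\tag{19}$$

The eigenvalues near $1$ are $(2\varrho\cos\theta_j)^2$, with eigenvectors proportional to $\sin(\theta_jy)$. The condition at the top is $\sin((2M+1)\theta)=s\sin((2M-1)\theta)$, that is,
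$$(2M+1)\theta_j+\arg(1-se^{-2i\theta_j})=j\pi.$$
The index $j$ is the rank of the eigenvalue, by continuity in $s$ from $s=0$.

Our choice of $t$ gives $\arg(1-te^{-2i\vartheta})=\alpha$. Put $j_0=(2M+1)\vartheta/\pi$, $j_t=j_0+\alpha/\pi$, $q=e^{-2\pi^2/p}$ and $\xi=x/2\pi$. For bounded $j-j_s$,
$$\lambda_j^L=q^{\,j-j_s}(1+o(1)),\qquad\phi_j(1)^2\sim\frac{2\sin^2\vartheta}{M}.$$
For $\theta_j$ in a fixed small neighbourhood of $\vartheta$, the quantity $|\log\lambda_j^L|$ is at least a constant times $|j-j_s|$, and $\phi_j(1)^2=O(1/M)$. The other eigenvalues stay away from $1$ and contribute exponentially small errors. We may therefore take limits term by term.

Pass to a subsequence along which $j_s-\lfloor j_0\rfloor\to a_s$, and shift $k$ by $\lfloor j_0\rfloor$. By Jacobi's triple product, $F_s(z)$ converges for $z>0$, after division by a positive constant, to $T_{a_s}(z)$, where
$$T_a(z)=\sum_{k\in\mathbb Z}z^kq^{(k+\frac12-a)^2/2}.$$
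For the second function in (19), we use Kronecker's identity
$$T_a(z)\sum_{j\in\mathbb Z}\frac{q^{\xi(j-a)}}{1+zq^{j-a}}=C(\xi,q)\,T_{a-\xi}(z).$$
To verify it, note that the zeros of $T_a$ cancel the poles of the sum. Both sides have the same multiplier under $z\mapsto qz$, which determines their Laurent coefficients up to a constant. The substitution $z\mapsto q^az$ shows that this constant does not depend on $a$.

All coefficients in (19) are non-negative. Convergence for every $z>0$ therefore gives convergence of the coefficients, with uniform exponential tails.

*Two layers.* Up to a factor common to both choices of $v$, the limiting weight of $(k_+,k_-)$ is $q^{(A^2+B^2)/2}$, where
$$A=k_++\tfrac12+\xi-a,\qquad B=k_-+\tfrac12-a'.$$
Here $(a,a')=(a_t,a_0)$ for $Z^+$, and $(a,a')=(a_0,a_t)$ for $Z^-$.

Fix $k_+-k_-=-2k$. The sum of $q^{(A+B)^2/4}$ over the even integers $k_++k_-$ is the same for all $k$ and both signs. Since $A-B=(x\mp2\alpha-4\pi k)/2\pi$, the remaining factor $q^{(A-B)^2/4}$ equals $G_k^\pm$. Substitution in (18) gives (1), independently of the subsequence. ∎

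## 6 Conclusion

The SU(2) partition functions of [1] remain positive on all finitely connected domains exactly under the condition (2). The obstruction is visible in (6): level lines that visit several boundary components contribute a cyclic product of overlaps between their axes. Whenever (2) holds, the trace is a level line and a scaling limit of a discrete free field interface.

Two questions remain. For several holes we have a closed formula only for the hitting probability with a common axis; the individual $\beta_J$ are determined by (15) but are not evaluated. Also, convergence of the curve is proved for the two-scale model of Section 5.1. For the fixed local weights of Section 5.2 we prove convergence of the passage probabilities only.

## Appendix: products of vertex operators

We prove (8). For $s\in\mathbb Z$, put
$$\mathcal V_s(z)=T^sz^{sP}\exp\Big(s\sum_k\frac{z^kA_k^*}{\sqrt{2k}}\Big)\exp\Big(-s\sum_k\frac{z^{-k}A_k}{\sqrt{2k}}\Big).$$
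For $|z|>|z'|$,
$$\mathcal V_s(z)\mathcal V_{s'}(z')=(z-z')^{ss'/2}:\!\mathcal V_s(z)\mathcal V_{s'}(z')\!:\,.$$
The generators of $U$ are $J^3=P$ and $J^\pm=\oint\mathcal V_{\pm2}(z)\,dz/2\pi i$ [17]. Taking residues at $z=z'$ gives the anticommutators
$$\{J^\pm,\mathcal V_{\mp1}\}=\mathcal V_{\pm1},\qquad\{J^\pm,\mathcal V_{\pm1}\}=0,$$
and clearly $[P,\mathcal V_s]=\frac s2\mathcal V_s$.

A rotation of the circle conjugates $\mathcal D(u)$ by $e^{i\theta L_0}$, which commutes with $U$. We may therefore assume that $c=0$ near $\theta=0$. The steps $\theta_1<\dots<\theta_{2N}$ then have $e_a=(-1)^{a-1}$.

Commuting $J^\pm$ through $\mathcal V_{s_1}(z_1)\cdots\mathcal V_{s_{2N}}(z_{2N})$ produces the sign $(-1)^{a-1}$ at the $a$-th factor. In terms of the spins $\sigma_a=e_as_a$, a generator $X$ thus acts as $X$ on the odd factors and as $-X^{\mathsf T}$ on the even ones. The eigenspaces of $L_0$ are finite-dimensional and invariant, so we may exponentiate on matrix elements between them:
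$$U(R)\prod_a\mathcal V_{e_a}(z_a)\,U(R)^{-1}=\sum_\sigma W(\sigma)\prod_a\mathcal V_{e_a\sigma_a}(z_a).\tag{20}$$

Continue these matrix elements to $z_a=e^{-i\theta_a}$. For $a<b$,
$$(z_a-z_b)^{s_as_b/2}=|z_a-z_b|^{s_as_b/2}\,e^{is_as_b(\pi-\theta_a-\theta_b)/4}.$$
The step function $u_\sigma$ has $w=\frac12\sum_as_a$, $u_0=-\frac12\sum_as_a\theta_a$ and $u_k=(2ik)^{-1}\sum_as_az_a^k$. Moreover
$$\sum_{a<b}s_as_b=2w^2-N,\qquad\sum_{a<b}s_as_b(\theta_a+\theta_b)=-4wu_0-\sum_a\theta_a.$$
Consequently
$$\prod_a\mathcal V_{s_a}(z_a)=e^{\frac i4(\sum_a\theta_a-\pi N)}\prod_{a<b}|z_a-z_b|^{s_as_b/2}\;\mathcal D(u_\sigma).$$
The first factor does not depend on the spins. Substituting in (20) gives (8) between eigenvectors of $L_0$. The estimate at the start of the proof of Lemma 3 shows that $r^{L_0}\mathcal D(u_\sigma)r^{L_0}$ is bounded, which extends (8) to the vectors $|l,\zeta\rangle$. ∎
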